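\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\divd}{\overleftrightarrow{\Sigma}}
\newcommand{\lt}{\mathrm{L}}
\newcommand{\rt}{\mathrm{R}}

\title{\Large Abelianization by repeated projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\em Abelianization} turns an $\SL_2 \C$ local system on a surface into a diagonal one by regluing it along the critical leaves of a foliation. Fenyes showed that uniformly hyperbolic local systems can be abelianized on a compact translation surface, where the critical leaves are dense.

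We'll give a short, self-contained proof of his theorem. Each regluing map turns out to be a special case of Kato's intertwiner for a pair of projections. One estimate on these intertwiners shows both that the infinite products of regluing maps converge and that the resulting local system is diagonal.
\end{abstract}

\section{Introduction}
\subsection{Context}
\subsubsection{What is abelianization for?}
A rank-one local system is described by a list of numbers: its holonomies. Abelianization, developed by Gaiotto, Moore, and Neitzke~\cite{GMN} and by Hollands and Neitzke~\cite{HN}, extracts a rank-one local system from an $\SL_2 \C$ local system on a punctured surface. Among the resulting holonomies are the shear-bend coordinates of Thurston and Bonahon~\cite{Bonahon}.

The recipe calls for a translation structure whose vertical leaves run into the punctures, and a flat line in the local system near each puncture. A typical leaf then receives two lines, one from each end. When you step across a {\em critical} leaf, which has one end at a singularity, one line stays put and the other moves. Generically, a unique unipotent map undoes the move. Regluing the local system by these maps makes both lines flat.

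\subsubsection{What changes on a compact surface?}
Fenyes extended the recipe to compact surfaces, using the stable lines of the vertical flow in place of the lines from the punctures~\cite{Fenyes}. A short horizontal segment now crosses the critical leaves infinitely often, so two things need proof. The infinite product of unipotent maps along the segment has to converge, and its limit has to carry the stable lines at one end to the stable lines at the other. The second statement isn't a formal consequence of the first. Even after every jump is undone, the lines might still vary, the way a Cantor function does.

\subsection{Results}
\subsubsection{A short proof of Fenyes's theorem}
We'll prove the main result of \cite{Fenyes}, which is the first theorem in Section~1.2 of that paper. The numbers in parentheses point to definitions.

\begin{thm}[Fenyes]\label{main}
Suppose $\Sigma$ is a compact translation surface without vertical saddle connections. Write $\B$ for its singular set and $\divd$ for its divided surface (\ref{construction}). The $\SL_2 \C$ local systems on $\divd$ and those on $\Sigma \smallsetminus \B$ form equivalent groupoids.

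For each uniformly hyperbolic (\ref{uh-def}) $\SL_2 \C$ local system $\E$ on $\divd$, there exist an $\SL_2 \C$ local system $\F$ on $\divd$ and volume-preserving isomorphisms $\Upsilon_x \colon \E_x \to \F_x$, defined for all $x$ in the dense subspace $X \subset \divd$ (\ref{construction}), such that:
\begin{itemize}
\item In every flow box, the ordered product of the slithering jumps (\ref{jump-def}) between two points of $X$ converges, and equals the deviation (\ref{dev-def}) of $\Upsilon$.
\item The local system $\F$ is a direct sum of two rank-one local systems, and $\Upsilon$ sends the stable lines of $\E$ to the summands. In particular, $\F$ has a reduction to the diagonal subgroup $\C^\times \subset \SL_2 \C$.
\end{itemize}
\end{thm}
\begin{proof}
Proposition~\ref{equiv} and Sections \ref{converges}\,--\,\ref{glues}.
\end{proof}

The first property is the precise meaning given in \cite[\S\S\,4.3, 6.3]{Fenyes} to the requirement that the deviation behave as it does on a punctured surface.

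Here's the idea of the proof. Let $P^\pm_x$ be the projections onto the two stable lines at $x$. For {\em any} two points of $X$ in a flow box, the operator
\[ b(y, x) = P^+_y P^+_x + P^-_y P^-_x, \]
which we'll call a {\em bridge}, maps the stable lines at $x$ into the stable lines at $y$. The bridge across a single critical leaf is exactly the unipotent jump. So, given a finite product of jumps, we can insert bridges between its factors and get a product that matches the stable lines exactly. The inserted bridges differ from the identity by at most the tail of a convergent series in total, so they disappear in the limit.

\subsubsection{Related work}
Fenyes's proof passes to a first return map and puts a metric on its domain. It shows that the stable lines are Lipschitz by comparing them with most contracted lines, and it bounds the jumps by a separate argument. It then builds $\F$ through a general theory of warping sheaves, shows that the lines are still Lipschitz in $\F$, and finishes with a rigidity theorem for Lipschitz functions. Here, Proposition~\ref{estimate} does the work of both the Lipschitz estimate and the jump bound, and an algebraic identity replaces the last two steps. We won't need return maps, minimality, a transverse metric, or warping.

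The closest other work concerns geodesic laminations. Bonahon and Dreyer construct {\em slithering maps} for Hitchin representations as infinite products of unipotents, using the H\"older continuity of the limit curve~\cite[\S 5.1]{BD}. Maloni, Martone, Mazzoli, and Zhang extend the construction to representations that are Anosov along a lamination, through a theory of H\"older extendable maps~\cite{MMMZ}. Bobb and Farre use slithering maps to put a flat connection on a line bundle over a lamination~\cite{BF}.

Several of our ingredients are borrowed. The definitions in Sections \ref{dividing}\,--\,\ref{specified} are Fenyes's. Approximating by finitely many jumps, and controlling the rest with a geometric series, goes back to Bonahon~\cite{Bonahon}, and is used in \cite{BD,Fenyes,MMMZ}. The bridge is the classical intertwiner of two projections~\cite[\S I.4.6]{Kato}. Lemma~\ref{projections} and the computation in Proposition~\ref{estimate} are standard moves in the theory of exponential dichotomies~\cite{Coppel}, and Lemma~\ref{deletion} is the usual telescoping bound for products. Our contribution is to recognize the jumps as bridges, and to use other bridges to make each finite approximation match the stable lines exactly. No result from these sources is assumed below.

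\subsection{Contents}
\begin{itemize}
\item[] \textbf{\textit{Tools}}
\begin{itemize}
\item[] \textbf{Section~\ref{dividing}} \; The divided surface and its local systems.
\item[] \textbf{Section~\ref{uh}} \; Uniform hyperbolicity, and two routine bounds.
\end{itemize}
\item[] \textbf{\textit{Abelianization}}
\begin{itemize}
\item[] \textbf{Section~\ref{specified}} \; The definitions of jumps and deviations.
\item[] \textbf{Section~\ref{converges}} \; The main argument.
\item[] \textbf{Section~\ref{glues}} \; The construction of $\F$ and $\Upsilon$.
\end{itemize}
\end{itemize}

\subsection{Setup}
Throughout, $\Sigma$ is a compact translation surface, and $\B$ is its finite set of cone points. Marked points of angle $2\pi$ are allowed. A vertical leaf of $\Sigma \smallsetminus \B$ is {\em forward-critical} if it runs into a singularity when followed upward, and {\em backward-critical} if it does so when followed downward. There are finitely many critical leaves. Our assumption on saddle connections says that no leaf is critical in both directions. For a point $w$ on a critical leaf, let $\tau(w)$ be the distance along the leaf from $w$ to the singularity.

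An $\SL_2 \C$ local system is a locally constant sheaf of two-dimensional complex vector spaces with a flat volume form. We'll write $\E_U$ for the sections of $\E$ over $U$, and $\E_x$ for the stalk at $x$. The notation $f \lesssim g$ means that $f \le Cg$ for some constant $C$.

\section{Dividing the surface}\label{dividing}
\subsection{Construction}\label{construction}
To build the {\em divided surface} $\divd$ of \cite[\S 3.4]{Fenyes}, replace each point $w$ of a critical leaf with three points $w^\lt, \hat{w}, w^\rt$, ordered from left to right. The leaf becomes a {\em left lane}, a {\em median}, and a {\em right lane}.

A singularity of angle $2\pi k$ has a neighborhood made of $2k$ left and right half-squares, glued in a cycle along critical leaves. Replace the singularity with one point for each half-square, joining the two lanes that border that half-square. Thus, lanes run past the singularities, while medians stop there.

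Let $\pi \colon \divd \to \Sigma$ be the projection. Let $\iota \colon \Sigma \smallsetminus \B \to \divd$ be the map that sends each point $w$ of a critical leaf to $\hat{w}$, and fixes all other points.

Take an open rectangle $R \subset \Sigma \smallsetminus \B$ with horizontal and vertical sides. A {\em flow box} over $R$ is a set $U$ consisting of $\pi^{-1} R$ and, optionally, the lane facing $R$ along either vertical side that has one. The flow boxes are a basis for the topology of $\divd$. Since $\iota^{-1} U = R$, the map $\iota$ is an embedding with dense image. Hence, flow boxes are connected.

The {\em fractured surface} $X \subset \divd$ is the complement of the medians. It meets every flow box, so it's dense. The unit-speed vertical flow $\psi^t$ is defined on $X$ for all time.

The medians cross a flow box $U$ in countably many vertical segments, called {\em dividers}. For $y, x \in U \cap X$, let $(y \mid x)$ be the set of dividers between $y$ and $x$, ordered from left to right.

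\subsection{Dividing doesn't change the local systems}
\begin{prop}\label{equiv}
The functors $\iota_*$ and $\iota^*$ are inverse equivalences between the local systems on $\Sigma \smallsetminus \B$ and those on $\divd$. A local system on $\divd$ is constant on every open set $O$ for which $\iota^{-1} O$ is simply connected. In particular, it's constant on every flow box.
\end{prop}
\begin{proof}
Let $\mathcal{L}$ be a local system on $\Sigma \smallsetminus \B$. For $O$ as above and any flow box $U \subset O$, the restriction $\mathcal{L}_{\iota^{-1} O} \to \mathcal{L}_{\iota^{-1} U}$ is an isomorphism. Hence, $\iota_* \mathcal{L}$ is constant on $O$. It follows that $\iota_* \mathcal{L}$ is a local system, and $\iota^* \iota_* \mathcal{L} = \mathcal{L}$ because $\iota$ is an embedding.

Now let $\E$ be a local system on $\divd$. The natural map $\E \to \iota_* \iota^* \E$ is bijective over each flow box $U$ on which $\E$ is constant, because $U$ and $\iota^{-1} U$ are connected. These boxes form a basis, so the map is an isomorphism.
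\end{proof}
When we work in a flow box $U$, we'll identify all the stalks of $\E$ over $U$ with $\E_U$.

\section{Uniform hyperbolicity}\label{uh}
\subsection{Definition}\label{uh-def}
Let $\E$ be an $\SL_2 \C$ local system on $\divd$, and let $\Psi^t \colon \E_x \to \E_{\psi^t x}$ be parallel transport along the flow. Give the stalks over $X$ Hermitian inner products which are continuous, meaning that the inner product of any two local sections is a continuous function on $X$.

Following \cite[\S 5.2]{Fenyes}, we call $\E$ {\em uniformly hyperbolic} if there are a $\Psi$-invariant splitting $\E_x = \E^+_x \oplus \E^-_x$ into {\em stable lines} and a constant $K > 0$ such that
\[ \|\Psi^{\pm t} v\| \lesssim e^{-Kt} \|v\| \]
over all $x \in X$, $v \in \E^\pm_x$, and $t \ge 0$. We'll assume this from now on. Let $P^\pm_x$ be the projection onto $\E^\pm_x$ along $\E^\mp_x$. These projections commute with $\Psi$.

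\subsection{Transport over bounded distances is bounded}
In the next lemma, a {\em segment} is either a piece of an orbit of $\psi$ in $X$ or a horizontal segment in $\divd$ with endpoints in $X$. Its length is measured in $\Sigma$.

\begin{lemma}\label{transport}
For each $\ell > 0$, the parallel transports along segments of length at most $\ell$ have uniformly bounded norms.
\end{lemma}
\begin{proof}
Choose a small open square around each point of $\Sigma$, using a cycle of half-squares at each singularity. At a regular point, call the $\pi$-preimage of the square a {\em patch}. At a singularity, form a patch from each pair of consecutive divided half-squares, including their bordering lanes and one median that joins them. By Proposition~\ref{equiv}, $\E$ is constant on each patch.

In a horizontal slice of a flow box, a closed interval of $X$ is a complete ordered set with the order topology, so it's compact. Hence, if we shrink each square by half, the part of $X$ in each new patch lies in a compact subset of the part of $X$ in the old one. By continuity, the stalk norms over a new patch are uniformly comparable. In other words, transport within that patch is bounded.

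Finitely many of the shrunken squares cover $\Sigma$. Let $\delta$ be a Lebesgue number for this cover. Each segment shorter than $\delta$ lies in one of the finitely many corresponding patches, and each segment of length at most $\ell$ can be cut into boundedly many such segments.
\end{proof}

\subsection{The stable projections are bounded}
\begin{lemma}\label{projections}
We have $\|\Psi^{\pm t} P^\pm_x\| \lesssim e^{-Kt}$ over all $x \in X$ and $t \ge 0$.
\end{lemma}
\begin{proof}
It's enough to bound $P^\pm_x$ uniformly. Fix $t_0$ so large that $\Psi^{\pm t_0}$ has norm at most $1/2$ on $\E^\pm$. Then $\Psi^{t_0}$ at least doubles lengths in $\E^-$. For $v \in \E_x$, writing $v^\pm = P^\pm_x v$, we get
\[ \|\Psi^{t_0} v\| \ge 2\|v^-\| - \|v^+\| \ge \|v^-\| - \|v\|. \]
Lemma~\ref{transport} gives $\|\Psi^{t_0} v\| \lesssim \|v\|$. Hence, $P^-_x$ is uniformly bounded, and so is $P^+_x = 1 - P^-_x$.
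\end{proof}

\section{Abelianization specified}\label{specified}
\subsection{The slithering jump}\label{jump-def}
Fix a flow box $U$. By flow invariance, the stable lines, viewed as lines in $\E_U$, are constant along the vertical lines of $U \cap X$. We can therefore work on a single horizontal slice across $U$, naming each divider by the point $w$ where its leaf crosses the slice.

Suppose $w$ is backward-critical. We'll see in Corollary~\ref{jump-is-bridge} that $\E^+_{w^\lt} = \E^+_{w^\rt}$. The {\em slithering jump} $s_w$ is the unique element of $\SL(\E_U)$ that fixes this line pointwise and takes $\E^-_{w^\rt}$ to $\E^-_{w^\lt}$. When $w$ is forward-critical, exchange $+$ and $-$. This is the same rule that's used on a punctured surface.

\subsection{The deviation}\label{dev-def}
Take a second local system $\F$, and isomorphisms $\Upsilon_x \colon \E_x \to \F_x$ for $x \in X$. For $x \in U \cap X$, we can view $\Upsilon_x$ as a map $\E_U \to \F_U$. The {\em deviation} of $\Upsilon$ is the family of automorphisms $\Upsilon_y^{-1} \Upsilon_x$ of $\E_U$. Theorem~\ref{main} asks that
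\[ \Upsilon_y^{-1} \Upsilon_x = \prod_{w \in (y \mid x)} s_w \]
whenever $y$ lies to the left of $x$. The right-hand side means the limit of the partial products
\[ \sigma_S = s_{w_1} \cdots s_{w_n} \]
over the finite subsets $S = \{w_1 < \ldots < w_n\}$ of $(y \mid x)$, directed by inclusion.

\section{Abelianization converges and matches the stable lines}\label{converges}
\subsection{Overview}
We'll stay in the flow box $U$, and the letters $x$ and $y$ will denote points of $X$ on our horizontal slice. By Lemma~\ref{transport}, the norms these points give to $\E_U$ are uniformly comparable. Fix one of them.

Define the {\em bridge} to $y$ from $x$ as the following endomorphism of $\E_U$:
\begin{equation}\label{bridge}
b(y, x) \;=\; P^+_y P^+_x + P^-_y P^-_x \;=\; 1 - P^-_y P^+_x - P^+_y P^-_x.
\end{equation}
The first expression shows that
\begin{equation}\label{intertwine}
P^\pm_y\, b(y, x) = b(y, x)\, P^\pm_x.
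\end{equation}
We'll use the second to compare $b(y, x)$ with the identity.

\subsection{Bounding the bridges}
Split $(y \mid x)$ into its forward-critical part $(y \mid x)_{\mathrm{f}}$ and its backward-critical part $(y \mid x)_{\mathrm{b}}$.

\begin{prop}\label{estimate}
There's a constant $M$ such that, for all $y$ and $x$,
\[ \|P^-_y P^+_x\| \le M \sum_{w \in (y \mid x)_{\mathrm{f}}} e^{-2K\tau(w)}
\qquad\text{and}\qquad
\|P^+_y P^-_x\| \le M \sum_{w \in (y \mid x)_{\mathrm{b}}} e^{-2K\tau(w)}. \]
\end{prop}
\begin{proof}
Let $T \in (0, \infty]$ be the infimum of $\tau$ over $(y \mid x)_{\mathrm{f}}$, and take $0 \le t < T$. Flow the horizontal segment between $x$ and $y$ upward for time $t$. None of the medians it crosses reaches a singularity, so it moves rigidly. (An endpoint may pass a singularity, but only in a lane that faces the rest of the segment, so it stays attached.)

The segment thus sweeps out an immersed rectangle in $\divd$, and transport around the boundary of that rectangle is trivial. In other words, our identification $\E_x \to \E_y$ equals $\Psi^{-t} h \Psi^t$, where $h \colon \E_{\psi^t x} \to \E_{\psi^t y}$ is transport along the top edge. Therefore,
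\[ P^-_y P^+_x = \big(\Psi^{-t} P^-_{\psi^t y}\big)\; h\; \big(\Psi^t P^+_x\big). \]
The top edge is no longer than the width of $U$, so Lemma~\ref{transport} bounds $h$. Lemma~\ref{projections} bounds the other two factors. We get $\|P^-_y P^+_x\| \le M e^{-2Kt}$, with $M$ independent of $y$, $x$, and $t$.

Now let $t$ approach $T$. The limit $e^{-2KT}$ is the supremum of the terms of the first sum, or zero if there are none. This proves the first bound. Flowing downward proves the second.
\end{proof}

Define the {\em weight} of a set $A$ of dividers as
\[ m(A) = M \sum_{w \in A} e^{-2K\tau(w)}. \]
Equation~\eqref{bridge} and Proposition~\ref{estimate} give
\begin{equation}\label{near-id}
\|b(y, x) - 1\| \le m(y \mid x).
\end{equation}

The total weight $\mu$ of the dividers in $U$ is finite. To see this, let $\eta$ be the height of $U$. The dividers that come from a single critical leaf are disjoint pieces of it, each of length $\eta$, so their values of $\tau$ are at least $\eta$ apart. If there are $N$ critical leaves, it follows that $\mu \le MN/(1 - e^{-2K\eta})$.

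\subsection{Every jump is a bridge}
\begin{cor}\label{jump-is-bridge}
The two lanes of a divider $w$ share the line $\E^+$ if $w$ is backward-critical, and the line $\E^-$ if $w$ is forward-critical. In both cases, $s_w = b(w^\lt, w^\rt)$.
\end{cor}
\begin{proof}
Say $w$ is backward-critical, and set $y = w^\lt$ and $x = w^\rt$. Since there are no saddle connections, $(y \mid x)_{\mathrm{f}}$ is empty. Proposition~\ref{estimate} gives $P^-_y P^+_x = 0$, which means $\E^+_x = \E^+_y$.

Now $b(y, x) = 1 - P^+_y P^-_x$, and $P^+_y P^-_x$ both kills the shared line and maps into it. Hence, $b(y, x)$ fixes that line pointwise and has determinant one. By \eqref{intertwine}, it takes $\E^-_x$ to $\E^-_y$, so it equals $s_w$. The forward-critical case is symmetric.
\end{proof}

\subsection{Multiplying the jumps}
\begin{lemma}\label{deletion}
Suppose $a_1, \ldots, a_n$ are operators with $\sum_i \|a_i - 1\| \le \mu$. Deleting the factors indexed by a set $J$ changes the product $a_1 \cdots a_n$ by at most $e^\mu \sum_{j \in J} \|a_j - 1\|$ in norm.
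\end{lemma}
\begin{proof}
Deleting $a_j$ subtracts $a_1 \cdots a_{j-1} (a_j - 1) a_{j+1} \cdots a_n$. This has norm at most $e^\mu \|a_j - 1\|$, because $\|a_i\| \le e^{\|a_i - 1\|}$. Delete the factors one at a time.
\end{proof}

\begin{prop}\label{product}
For $y$ to the left of $x$, the product $\prod_{w \in (y \mid x)} s_w$ converges to an element $\sigma_{yx} \in \SL(\E_U)$, and $P^\pm_y \sigma_{yx} = \sigma_{yx} P^\pm_x$.
\end{prop}
\begin{proof}
For each finite subset $S = \{w_1 < \ldots < w_n\}$ of $(y \mid x)$, let
\[ r(S) = e^\mu\, m\big((y \mid x) \smallsetminus S\big). \]
Since the total weight is finite, $r(S)$ tends to zero as $S$ grows.

Corollary~\ref{jump-is-bridge} and \eqref{near-id} give $\|s_w - 1\| \le m(\{w\})$. By Lemma~\ref{deletion}, we have $\|\sigma_{S'} - \sigma_S\| \le r(S)$ for every finite $S'$ with $S \subset S' \subset (y \mid x)$. The partial products are therefore Cauchy, and their limit $\sigma_{yx}$ has determinant one.

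Now insert bridges between the factors of $\sigma_S$, forming
\[ \beta_S = b(y, w_1^\lt)\; s_{w_1}\; b(w_1^\rt, w_2^\lt)\; s_{w_2} \cdots s_{w_n}\; b(w_n^\rt, x). \]
By Corollary~\ref{jump-is-bridge}, this is a product of $2n + 1$ bridges laid end to end. Applying \eqref{intertwine} to each one gives
\[ P^\pm_y \beta_S = \beta_S P^\pm_x. \]
Each divider in $(y \mid x)$ is spanned by exactly one of these bridges, and the inserted bridges span precisely the dividers outside $S$. Hence, \eqref{near-id} and Lemma~\ref{deletion} give $\|\beta_S - \sigma_S\| \le r(S)$. So $\beta_S$ also converges to $\sigma_{yx}$, and the identity above passes to the limit.
\end{proof}

The proof also gives a formula for the action of $\sigma_{yx}$ on each stable line:
\[ \sigma_{yx} P^\pm_x = \lim_S\; P^\pm_y\, P^\pm_{w_1^\lt} P^\pm_{w_1^\rt} \cdots P^\pm_{w_n^\lt} P^\pm_{w_n^\rt}\, P^\pm_x. \]
Abelianization thus moves a vector sideways by projecting it onto one stable line after another. This is a discontinuous analogue of Kato's adiabatic transport~\cite{KatoAdiabatic}.

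\section{Abelianization glues}\label{glues}
\subsection{The products fit together}
Let's now write $\sigma^U_{yx}$ to keep track of the flow box. The product depends only on the vertical lines through $y$ and $x$. Setting $\sigma^U_{xx} = 1$ and $\sigma^U_{xy} = (\sigma^U_{yx})^{-1}$ defines it for all pairs of points in $U \cap X$. It has three properties.
\begin{enumerate}
\item[(a)] {\em Composition:} $\sigma^U_{zy} \sigma^U_{yx} = \sigma^U_{zx}$. When $z, y, x$ run from left to right, $(z \mid x)$ is $(z \mid y)$ followed by $(y \mid x)$, so this holds for partial products and passes to the limit. The other orders follow by moving factors across the equation.
\item[(b)] {\em Restriction:} for a flow box $U' \subset U$ containing $y$ and $x$, the identification $\E_U = \E_{U'}$ gives $\sigma^{U'}_{yx} = \sigma^U_{yx}$. The two products have the same factors in the same order.
\item[(c)] {\em Matching:} $\sigma^U_{yx} \E^\pm_x = \E^\pm_y$, by Proposition~\ref{product}.
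\end{enumerate}

\subsection{The new local system}
For an open set $O \subset \divd$, consider families $f$ of vectors $f_x \in \E_x$, indexed by $x \in O \cap X$. Let $\F_O$ be the space of families for which $O$ is a union of flow boxes $U$ satisfying
\[ f_y = \sigma^U_{yx} f_x \qquad \text{for all } y, x \in U \cap X. \]
By (b), this condition passes to smaller boxes, so $\F$ is a sheaf. Let $\F^\pm$ be the subsheaf of families with $f_x \in \E^\pm_x$ for all $x$.

\begin{prop}\label{evaluation}
For any flow box $U$ and any $a \in U \cap X$, evaluation at $a$ is an isomorphism $\F_U \to \E_a$, with inverse $v \mapsto (\sigma^U_{xa} v)_x$. It takes $\F^\pm_U$ onto $\E^\pm_a$.
\end{prop}
\begin{proof}
The family $(\sigma^U_{xa} v)_x$ has value $v$ at $a$. It lies in $\F_U$ by (a), and it lies in $\F^\pm_U$ when $v \in \E^\pm_a$ by (c).

Conversely, take $f \in \F_U$. By (a) and (b), the vector $\sigma^U_{ax} f_x$ is independent of $x$ within each box of some cover of $U$. Boxes that overlap share a point of $X$, because $X$ is dense. Since $U$ is connected, the vector is the same throughout $U \cap X$. Hence, $f_x = \sigma^U_{xa} f_a$.
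\end{proof}

\subsection{It has the promised properties}
\begin{proof}[Proof of Theorem~\ref{main}]
The equivalence of groupoids is Proposition~\ref{equiv}.

Given nested flow boxes, apply Proposition~\ref{evaluation} at a point of the smaller one. This shows that restriction between them is an isomorphism, for $\F$ and for $\F^\pm$. Hence, $\F^+$ and $\F^-$ are rank-one local systems, and $\F = \F^+ \oplus \F^-$.

Pull the volume form of $\E_a$ back to $\F_U$ by evaluation. Since each $\sigma^U_{yx}$ has determinant one, the result doesn't depend on $a$, so it makes $\F$ an $\SL_2 \C$ local system. The unit-volume frames with first vector in $\F^+$ and second vector in $\F^-$ reduce its structure group to the diagonal subgroup.

For $x \in X$, let $\Upsilon_x \colon \E_x \to \F_x$ be the inverse of evaluation. It preserves volume, and takes $\E^\pm_x$ to $\F^\pm_x$. In a flow box $U$, the vector $\Upsilon_y^{-1} \Upsilon_x v$ is the value at $y$ of the section whose value at $x$ is $v$. By Proposition~\ref{evaluation}, that's $\sigma^U_{yx} v$. The deviation of $\Upsilon$ is therefore the ordered product of the slithering jumps.
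\end{proof}

\begin{thebibliography}{99}
\bibitem{BF} M.~Bobb and J.~Farre, ``Affine laminations and coaffine representations,'' arXiv:2404.14284.

\bibitem{Bonahon} F.~Bonahon, ``Shearing hyperbolic surfaces, bending pleated surfaces and Thurston's symplectic form,'' {\em Ann. Fac. Sci. Toulouse Math.} (6) {\bf 5} (1996), 233--297.

\bibitem{BD} F.~Bonahon and G.~Dreyer, ``Hitchin characters and geodesic laminations,'' {\em Acta Math.} {\bf 218} (2017), 201--295, arXiv:1410.0729.

\bibitem{Coppel} W.~A.~Coppel, {\em Dichotomies in Stability Theory}, Lecture Notes in Mathematics 629, Springer, 1978.

\bibitem{Fenyes} A.~Fenyes, ``A dynamical perspective on shear-bend coordinates,'' arXiv:1510.05757.

\bibitem{GMN} D.~Gaiotto, G.~W.~Moore, and A.~Neitzke, ``Spectral networks,'' {\em Ann. Henri Poincar\'e} {\bf 14} (2013), 1643--1731.

\bibitem{HN} L.~Hollands and A.~Neitzke, ``Spectral networks and Fenchel-Nielsen coordinates,'' {\em Lett. Math. Phys.} {\bf 106} (2016), 811--877, arXiv:1312.2979.

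\bibitem{KatoAdiabatic} T.~Kato, ``On the adiabatic theorem of quantum mechanics,'' {\em J. Phys. Soc. Japan} {\bf 5} (1950), 435--439.

\bibitem{Kato} T.~Kato, {\em Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{MMMZ} S.~Maloni, G.~Martone, F.~Mazzoli, and T.~Zhang, ``$d$-pleated surfaces and their shear-bend coordinates,'' arXiv:2305.11780.
\end{thebibliography}
\end{document}
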